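\documentclass[11pt]{amsart}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

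\title{Uniform Almost Flatness and Nilpotence in Residually Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Tointon conjectured that a finitely generated residually finite group is virtually nilpotent as soon as the diameters of its finite quotients are bounded below by a fixed power of their orders. We prove this conjecture in full, and show that the bound holds with exponent $\alpha$ exactly when the group is virtually nilpotent of Hirsch length at most $1/\alpha$. We then show that the hypothesis is best possible: if the exponent is allowed to tend to zero, however slowly, there is an infinite torsion group that satisfies the bound, even for all finite coset spaces. In contrast, a finitely generated soluble group that is not virtually nilpotent always has finite coset spaces of logarithmic diameter.
\end{abstract}

\maketitle

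\tableofcontents

\section{Introduction}

Gromov's theorem \cite{gromov} recognises virtually nilpotent groups by a polynomial upper bound on the sizes of their balls. For a finite group, the corresponding condition is a polynomial lower bound on the diameter. Using the work of Breuillard, Green and Tao \cite{bgt}, Breuillard and Tointon \cite{bt} showed that such a bound forces a large abelian section near the top of the group. Khukhro and Valette \cite{kv} studied the condition along a chain of finite quotients of an infinite group, where it detects a virtual surjection onto $\Z$. This paper is about groups in which it holds for every finite quotient.

Let $G$ be a group with a finite symmetric generating set $S$ containing the identity. For a finite-index subgroup $H\le G$, put $\diam_S(G/H)=\min\{n\ge 1: S^nH=G\}$. Let $\alpha\in(0,1]$. Following Guo and Tointon \cite{gt}, we say that $G$ has \emph{uniformly $\alpha$-almost flat coset spaces}, or u.c.$(\alpha)$, if for some $\eps>0$ the inequality
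\begin{equation}\label{eq:flat}
\diam_S(G/H)\ge \eps[G:H]^\alpha
\end{equation}
holds for all finite-index subgroups $H$. If \eqref{eq:flat} is required only for normal $H$, we say that $G$ has \emph{uniformly $\alpha$-almost flat quotients}, or u.q.$(\alpha)$. The group has the \emph{u.c.}\ or \emph{u.q.\ property} if the corresponding condition holds for some $\alpha$. These notions do not depend on $S$, and they pass to quotients.

\begin{conjecture}[{\cite[Conjecture 1.7]{gt}}]\label{conj}
For a finitely generated residually finite group, the u.q.\ property, the u.c.\ property and virtual nilpotence are equivalent. Moreover, if such a group has u.q.$(1/d)$ with $d\in\N$, then it has a finite-index nilpotent subgroup of Hirsch length at most $d$.
\end{conjecture}

Guo and Tointon proved the coset-space version for virtually polycyclic groups, and the quotient version for residually torsion-free nilpotent groups. The strongest results so far are due to Guo.

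\begin{thm}[{\cite[Theorems 1.3--1.5]{guo}}]\label{thm:guo}
A finitely generated soluble or linear group with the u.c.\ property is virtually nilpotent. A finitely generated residually finite group with the u.q.\ property is virtually residually soluble.
\end{thm}

Guo also reports an unpublished argument of Eberhard, by which a residually finite group with the u.c.\ property is virtually (residually nilpotent)-by-abelian. The quotient version is harder, partly because the u.q.\ property does not obviously pass to finite-index subgroups. It has been checked for the groups $\mathrm{BS}(1,k)$ and for $A\wr\Z$ with $A$ abelian \cite{hkv,guo}, but as far as we know it was open even for polycyclic groups.

Our main theorem proves Conjecture \ref{conj}, together with the converse of its quantitative part.

\begin{thm}\label{thm:main}
The following statements about a finitely generated residually finite group $G$ are equivalent:
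\begin{enumerate}[(i)]
\item $G$ has the u.q.\ property;
\item $G$ has the u.c.\ property;
\item $G$ is virtually nilpotent.
\end{enumerate}
Moreover, given $\alpha\in(0,1]$, the group $G$ has u.q.$(\alpha)$ if and only if it is virtually nilpotent with Hirsch length at most $1/\alpha$.
\end{thm}

This also settles \cite[Conjecture 1.12]{gt}. Indeed, suppose that $G$ is residually finite with u.q.$(1/d)$, and that $K$ is the kernel of a virtual surjection onto $\Z$. Then $K$ is finitely generated and virtually nilpotent of Hirsch length at most $d-1$. So it has u.q.$(1/(d-1))$, or is finite if $d=1$.

For word growth there is a gap above the polynomial range \cite{st}, and one might expect the same for diameters. Our second theorem shows that there is none, so that the power in \eqref{eq:flat} cannot be replaced by any function of the form $n^{o(1)}$.

\begin{thm}\label{thm:nogap}
Let $\eta:\N\to(0,1]$ be any function tending to $0$. Then there is an infinite $2$-generated residually finite torsion group $G$, with a finite generating set $S$, such that every subgroup $H\le G$ of finite index $n$ satisfies
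\[
\diam_S(G/H)\ge n^{\eta(n)}.
\]
\end{thm}

For soluble groups, on the other hand, the gap for coset spaces is as wide as it could be. We strengthen the soluble case of Theorem \ref{thm:guo} in two ways, neither of which assumes residual finiteness.

\begin{thm}\label{thm:soluble}
Let $G$ be a finitely generated virtually soluble group that is not virtually nilpotent. Then:
\begin{enumerate}[(i)]
\item $G$ does not have the u.q.\ property;
\item there are a constant $C$ and subgroups $H\le G$ of arbitrarily large finite index such that $\diam_S(G/H)\le C\log[G:H]$.
\end{enumerate}
\end{thm}

The bound in (ii) is optimal up to the constant, since $[G:H]\le|S|^{\diam_S(G/H)}$.

The proof of Theorem \ref{thm:main} has two main new steps. The first is Theorem \ref{thm:soluble}(i). The arguments of \cite{gt,guo} reduce a group of matrices modulo one prime at a time. This gives quotients inside $\F_p\rtimes\F_p^\times$, which may well be almost flat. We reduce modulo many primes at once, and use the fact that the numbers $p-1$ have a small least common multiple. The second step bounds the derived length of an irreducible soluble linear group that contains an element of large order. This lets us apply the soluble case to all primitive quotients simultaneously. The passage from primitive quotients to pro-$p$ groups, and from there to linear groups, is modelled on work on Grigorchuk's gap conjecture \cite{grig,lm,wilson,em}. The proof depends on the classification of finite simple groups, through a bound on outer automorphism groups.

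The paper is organised as follows. Section \ref{sec:prelim} derives an algebraic consequence of the u.q.\ property and treats virtually nilpotent groups. Section \ref{sec:soluble} proves Theorem \ref{thm:soluble}. In Section \ref{sec:finite} we show that a group with the u.q.\ property has a finite-index subgroup with only nilpotent finite quotients, and in Section \ref{sec:conclusion} we deduce Theorem \ref{thm:main}. Section \ref{sec:torsion} constructs the groups of Theorem \ref{thm:nogap}.

\section{Some preliminary results}\label{sec:prelim}

We write $G'$, $G^{(i)}$ and $\gamma_i(G)$ for the derived subgroup and the terms of the derived and lower central series. For a finite group $F$, let $e(F)$ be the exponent of $F/F'$ and let $\mu(F)$ be the largest order of an element of $F$. Note that $e(F)\le\mu(F)$. The notation $X\ll Y$ means $X=O(Y)$. We often use the fact that a finitely generated group has only finitely many subgroups of each finite index.

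\subsection{Large abelian sections}

We need the following weak form of the structure theorem for almost flat groups; see also \cite[Theorem 1.1]{gt} and \cite{sabatini}.

\begin{thm}[{\cite[Theorem 4.1]{bt}}]\label{thm:bt}
For each $\beta>0$ there is a constant $C_\beta$ with the following property. Let $F$ be a finite group with a symmetric generating set $S$ containing the identity, and suppose that $\diam_S(F)\ge\max\{|F|^\beta,C_\beta\}$. Then $F$ has a subgroup of index at most $C_\beta$ with an abelian quotient of order at least $\diam_S(F)/C_\beta$.
\end{thm}

\begin{lem}\label{lem:alg}
Suppose that $G$ has the u.q.\ property. Then $G$ has a finite-index normal subgroup $G_0$ such that the following holds. For every finite-index normal subgroup $G_1$ of $G$ contained in $G_0$, there is a constant $C\ge1$ such that every finite quotient $Q$ of $G$ satisfies
\begin{equation}\label{eq:alg}
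|Q|\le C\,e(Q_1)^C\le C\mu(Q)^C,
\end{equation}
where $Q_1$ is the image of $G_1$ in $Q$.
\end{lem}

\begin{proof}
Suppose that $G$ has u.q.$(\alpha)$, and put $\beta=\alpha/2$. Let $G_0$ be the intersection of all subgroups of $G$ of index at most $C_\beta$. By enlarging $C$ we may ignore quotients of bounded order, so we may assume that $\diam_S(Q)\ge\max\{|Q|^\beta,C_\beta\}$. Theorem \ref{thm:bt} gives a subgroup $L\le Q$ of index at most $C_\beta$ with $|L/L'|\ge|Q|^\beta/C_\beta$. Now $Q_1\le L$, with index at most $[G:G_1]$, so
\[
|Q_1/Q_1'|\ge \frac{|Q|^\beta}{C_\beta[G:G_1]}.
\]
If $G_1$ is generated by $d$ elements then $|Q_1/Q_1'|\le e(Q_1)^d$, and \eqref{eq:alg} follows.
\end{proof}

\subsection{Virtually nilpotent groups}

Guo and Tointon showed that a virtually nilpotent group of Hirsch length $h\ge1$ does not have u.q.$(\alpha)$ for any $\alpha>1/h$ \cite[Proposition 1.8]{gt}. They also showed that the value $1/h$ is attained by the Heisenberg group. In fact it is always attained.

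\begin{prop}\label{prop:nilp}
Let $G$ be a finitely generated virtually nilpotent group of Hirsch length $h$. Then $[G:K]\ll\diam_S(G/K)^h$ for all finite-index normal subgroups $K$, with an implied constant depending only on $G$ and $S$.
\end{prop}

\begin{proof}
Fix a nilpotent subgroup $N$ of finite index and a finite generating set $X$ of $N$. Put $\Delta=\diam_S(G/K)$. By Schreier's lemma, $K$ is generated by $K\cap S^{2\Delta+1}$. Since $[K:K\cap N]\le[G:N]$, a second application shows that $K\cap N$ is generated by a set $Y$ of elements of $S$-length $O(\Delta)$. As $N$ has finite index, these elements also have $X$-length $O(\Delta)$.

Let $A_i=\gamma_i(N)/\gamma_{i+1}(N)$ have torsion-free rank $r_i$, so that $\sum r_i=h$. The $i$-fold commutator induces a multilinear map $A_1^i\to A_i$ whose image generates $A_i$. Let $B_i\le A_i$ be generated by the commutators $[y,x_2,\dots,x_i]$ with $y\in Y$ and $x_j\in X$. By multilinearity, $B_i$ has finite index in $A_i$, and these commutators have length $O(\Delta)$ with respect to a fixed generating set of $A_i$. Choosing $r_i$ of them that are linearly independent and applying Hadamard's inequality, we obtain $[A_i:B_i]\ll\Delta^{r_i}$. Since $K$ is normal, all these commutators lie in $K$. Hence $[N:K\cap N]\le\prod_i[A_i:B_i]\ll\Delta^h$.
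\end{proof}

\section{Soluble groups}\label{sec:soluble}

\subsection{Reduction to affine groups}\label{sec:affine}

For a commutative ring $R$, let $\Aff(R)$ be the group of maps $x\mapsto ax+b$ with $a\in R^\times$ and $b\in R$. We call $a$ the \emph{multiplier} of the map. The following theorem comes from the work of Groves \cite{groves}; for a proof, see Breuillard \cite[Theorem 1.6 and Sections 4--5]{breuillard}.

\begin{thm}\label{thm:groves}
Let $G$ be a finitely generated soluble group that is not virtually nilpotent. Then, for some field $K$, some finite-index subgroup of $G$ has a homomorphism to $\Aff(K)$ whose image is not virtually nilpotent.
\end{thm}

Recall that a \emph{global field} is a finite extension of $\Q$ or of $\F_p(t)$.

\begin{lem}\label{lem:global}
Let $G$ be finitely generated and virtually soluble but not virtually nilpotent, and let $G_0\le G$ have finite index. Then there are a finite-index normal subgroup $G_1$ of $G$ contained in $G_0$, a global field $K$, and a homomorphism $\rho:G_1\to\Aff(K)$ with image $\Gamma$, such that:
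\begin{enumerate}[(i)]
\item $\Gamma$ contains $x\mapsto x+1$ and $x\mapsto ux$, for some $u\in K^\times$ that is not a root of unity;
\item $K$ is generated as a field by the multipliers of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:groves} to a soluble subgroup of finite index, and restrict the resulting homomorphism to a finite-index normal subgroup $G_1$ of $G$ inside $G_0$. The image $\Gamma\le\Aff(K)$ is still not virtually nilpotent. Its multipliers therefore form an infinite finitely generated abelian group, which contains an element $u$ of infinite order. Since $\Gamma$ is not abelian, it also contains a non-trivial translation. After conjugating in $\Aff(K)$, we have (i).

Let $R\subseteq K$ be a finitely generated ring with $\Gamma\le\Aff(R)$. We claim that some homomorphism from $R$ to a global field sends $u$ to an element that is not a root of unity. If $K$ has positive characteristic, or if $u$ is algebraic over $\Q$, then the subfield $k$ generated by $u$ is global. By the Nullstellensatz, the quotient of $k[R]$ by a maximal ideal is a finite extension of $k$, and the claim follows. If $u$ is transcendental over $\Q$, then for all but finitely many integers $n\ge2$ the map $u\mapsto n$ extends to a homomorphism $R\to\overline{\Q}$ \cite[Proposition 5.23]{am}, and its image lies in a number field. This proves the claim, so we may assume that $K$ is global.

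Finally, let $K_0\subseteq K$ be the subfield generated by the multipliers. It is global because it contains $u$. Choose a $K_0$-linear map $\lambda:K\to K_0$ with $\lambda(1)=1$. Sending $x\mapsto ax+b$ to $x\mapsto ax+\lambda(b)$ defines a homomorphism $\Gamma\to\Aff(K_0)$, whose image satisfies (i) and (ii).
\end{proof}

We fix some notation in the situation of Lemma \ref{lem:global}. Put $\fo=\Z$ if $K$ has characteristic $0$, and $\fo=\F_p[u]$ if $K$ has characteristic $p$. Then $K$ has finite degree $r$ over the fraction field of $\fo$. Let $T$ be the set of $b\in K$ such that $x\mapsto x+b$ lies in $\Gamma$. This is an additive group that contains $1$ and is invariant under the multipliers, so it contains the ring that they generate. In particular $\fo\subseteq T$, and by (ii) the group $T$ contains a basis $b_1,\dots,b_r$ of $K$ over the fraction field of $\fo$.

The integral closure of $\fo$ in $K$ is a finitely generated $\fo$-module. So, for a sufficiently divisible non-zero $m\in\fo$, the integral closure $\cO$ of $\fo[1/m]$ in $K$ satisfies
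\begin{equation}\label{eq:O}
\Gamma\le\Aff(\cO),\qquad u-1\in\cO^\times,\qquad \cO=\bigoplus_{j=1}^r\fo[1/m]\,b_j.
\end{equation}
The ring $\cO$ is the ring of $\Sigma$-integers of $K$ for a finite set of places $\Sigma$.

\subsection{Some number theory}

The next estimate is known in a stronger form; see the bound attributed to Kalmynin in \cite{oeis}. We include the short proof of what we need.

\begin{lem}\label{lem:lcm}
Let $\Lambda(y)=\lcm\{p-1: p\le y \text{ prime}\}$. Then $\log\Lambda(y)=o(y)$ as $y\to\infty$.
\end{lem}

\begin{proof}
Fix $A>1$. Every prime power dividing $\Lambda(y)$ is at most $y$. Hence the primes $\ell\le\sqrt y$ contribute at most $\sqrt y\log y$ to $\log\Lambda(y)$, and each larger prime divides $\Lambda(y)$ at most once. By Chebyshev's bound, those with $\sqrt y<\ell\le y/A$ contribute $O(y/A)$. If $\ell>y/A$ divides $\Lambda(y)$, then $a\ell+1$ is prime for some positive integer $a<A$. The upper bound sieve \cite[Theorem 3.12]{hr} shows that, for each $a$, there are $O_a(y/(\log y)^2)$ primes $\ell\le y$ with $a\ell+1$ prime. These primes therefore contribute $O_A(y/\log y)$. Thus $\limsup y^{-1}\log\Lambda(y)\ll 1/A$, and $A$ is arbitrary.
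\end{proof}

\subsection{The u.q.\ property}

We first build finite quotients of $G$ itself in which the abelianisation of the image of $G_1$ is under control.

\begin{lem}\label{lem:quot}
In the notation of Section \ref{sec:affine}, let $\pi_1,\dots,\pi_t$ be pairwise non-associate primes of $\fo$ not dividing $m$, and let $\fp_i$ be a maximal ideal of $\cO$ containing $\pi_i$. Then $G$ has a finite quotient $Q$, in which $G_1$ has image $Q_1$, such that
\[
|Q|\ge\prod_{i=1}^t|\fo/\pi_i\fo| \qquad\text{and}\qquad e(Q_1)\ \text{ divides }\ \lcm_{i}\big(|\cO/\fp_i|-1\big).
\]
\end{lem}

\begin{proof}
Let $\rho_i:G_1\to\Aff(\cO/\fp_i)$ be the reduction of $\rho$. For $g$ in a transversal of $G_1$ in $G$, put $\rho_{i,g}(x)=\rho_i(g^{-1}xg)$. The intersection $N$ of the kernels of all the $\rho_{i,g}$ is a finite-index normal subgroup of $G$. Let $Q=G/N$. Since $\fo\subseteq T$, the image of $G_1$ in $\prod_i\Aff(\cO/\fp_i)$ contains a group of translations isomorphic to $\fo/\pi_1\cdots\pi_t\fo$. This gives the lower bound on $|Q|$.

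The maps $\rho_{i,g}$ embed $Q_1$ in $\prod_{i,g}\Aff(\cO/\fp_i)$. Let $W$ be the subgroup of $Q_1$ on which all multipliers are trivial. Then $Q_1/W$ embeds in $\prod_{i,g}(\cO/\fp_i)^\times$, so it suffices to show that $W\le Q_1'$.

Under conjugation, $W$ is a $Q_1$-submodule of $V=\bigoplus_{i,g}\cO/\fp_i$. For each summand of $V$, some element of $Q_1$ acts on it as multiplication by $u$. By \eqref{eq:O}, multiplication by $u-1$ is bijective on this finite summand, and hence on each of its $Q_1$-invariant sections. So $Q_1$ acts non-trivially on every composition factor of $V$. By the Jordan--H\"older theorem, $W/[W,Q_1]$ is trivial, and so $W\le Q_1'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soluble}(i)]
Suppose that $G$ has the u.q.\ property. Take $G_0$ from Lemma \ref{lem:alg}, and then $G_1$ from Lemma \ref{lem:global}. We will contradict \eqref{eq:alg} by finding quotients with $|Q|\to\infty$ and $\log e(Q_1)=o(\log|Q|)$.

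Suppose first that $K$ is a number field. Apply Lemma \ref{lem:quot} to all primes $p\le y$ that do not divide $m$ and that split completely in $K$. The corresponding residue fields are the fields $\F_p$. These primes have positive density by Chebotarev's theorem, so $\log|Q|\gg y$ for large $y$. On the other hand, $\log e(Q_1)\le\log\Lambda(y)=o(y)$ by Lemma \ref{lem:lcm}.

Now suppose that $K$ has characteristic $p$. Apply Lemma \ref{lem:quot} to all monic irreducible polynomials in $\fo=\F_p[u]$ of a large degree $f>\deg m$. There are at least $p^f/(2f)$ of them, so $\log|Q|\ge\frac12p^f\log p$. Each residue field is an extension of $\F_{p^f}$ of degree at most $r$. Hence $e(Q_1)$ divides $p^{f\cdot r!}-1$, and $\log e(Q_1)\ll f$.
\end{proof}

\subsection{Coset spaces of logarithmic diameter}

The next argument generalises the use of base $k$ expansions for $\mathrm{BS}(1,k)$ in \cite[Section 7]{guo}. It does not use Theorem \ref{thm:bt}.

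\begin{proof}[Proof of Theorem \ref{thm:soluble}(ii)]
Apply Lemma \ref{lem:global} with $G_0=G$. For $n\ge1$, the group $\Gamma$ acts on the finite ring $\Omega_n=\cO/(u^n-1)\cO$. We will show that:
\begin{enumerate}[(a)]
\item every point of $\Omega_n$ is the image of $0$ under an element of $\Gamma$ of word length $O(n)$;
\item for some $c>0$, we have $|\Omega_n|\ge e^{cn}$ for infinitely many $n$.
\end{enumerate}
The theorem then follows by taking $H$ to be the stabiliser of $0$ in $G_1$.

For (a), note that $m$ is a unit of the finite ring $\Omega_n$, so its inverse there is a positive power of $m$. By \eqref{eq:O}, every element of $\Omega_n$ therefore has the form $\sum_jP_j(u)b_j$ with $P_j\in\Z[X]/(X^n-1)$. Let $f\in\Z[X]$ be the minimal polynomial of $u$ in characteristic $0$, and the constant $p$ in characteristic $p$. Let $\|f\|$ be the sum of the absolute values of its coefficients. Then $f(u)=0$, and $f$ does not vanish at any complex root of unity. Hence $f,Xf,\dots,X^{n-1}f$ form a basis of the real vector space $\mathbb{R}[X]/(X^n-1)$. Subtracting integer combinations of this basis does not change $P_j(u)$, so we may assume that $P_j=\sum_{i<n} t_{ij}X^if$ with $0\le t_{ij}<1$. The coefficients of $P_j$ are then integers of absolute value at most $\|f\|$.

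By Horner's rule, we can now reach $\sum_jP_j(u)b_j$ from $0$ in $n$ steps of the form
\[
x\mapsto ux+\sum_{j=1}^r a_jb_j,\qquad a_j\in\Z,\quad |a_j|\le\|f\|.
\]
These maps form a finite subset of $\Gamma$ that does not depend on $n$. This proves (a).

For (b), the product formula gives $|\Omega_n|=\prod_{v\in\Sigma}|u^n-1|_v$, with the usual normalised absolute values. Let $\Sigma_1$ be the set of $v\in\Sigma$ with $|u|_v=1$. The group $\prod_{v\in\Sigma_1}\{x\in K_v:|x|_v=1\}$ is compact, so $u^{n-1}\to1$ in this group along some sequence $n\to\infty$. Along this sequence, $|u^n-1|_v$ tends to $|u-1|_v>0$ if $v\in\Sigma_1$, tends to $1$ if $|u|_v<1$, and is asymptotic to $|u|_v^n$ if $|u|_v>1$. The last case occurs for some $v\in\Sigma$ by Kronecker's theorem, because $u\in\cO$ is not a root of unity. This proves (b).
\end{proof}

\section{Finite quotients of groups with the u.q.\ property}\label{sec:finite}

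Let $g(k)$ be the largest order of an element of $S_k$. Landau \cite{landau} showed that $\log g(k)\sim\sqrt{k\log k}$; we need only $\log g(k)=o(k)$. For a finite group $L$, a power of any element of $L\wr S_k$ with exponent at most $g(k)$ lies in $L^k$. Hence
\begin{equation}\label{eq:wreath}
\mu(L\wr S_k)\le|L|\,g(k).
\end{equation}

\subsection{Non-abelian chief factors}

The following lemma is due to Guo \cite[Section 6.1]{guo}, who credits Eberhard and the ideas of \cite{emst}. We give the proof, which is quick from Lemma \ref{lem:alg}.

\begin{lem}\label{lem:sol}
If $G$ has the u.q.\ property, then $G$ has a finite-index normal subgroup whose image in every finite quotient of $G$ is soluble.
\end{lem}

\begin{proof}
Let $M\cong T^k$ be a chief factor of a finite quotient of $G$, with $T$ non-abelian simple. Let $Q$ and $Q_0$ be the images in $\Aut(M)$ of $G$ and of the subgroup $G_0$ from Lemma \ref{lem:alg}. Identify $M$ with its group of inner automorphisms. It is a minimal normal subgroup of $Q$ with trivial centraliser. So either $Q_0=1$ or $M=M'\le Q_0'$. In both cases $e(Q_0)\le\mu(\Out(M))$.

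Now $\Out(M)\cong\Out(T)\wr S_k$, and $|\Out(T)|\ll\log|T|$ by the classification of finite simple groups \cite{kohl}. By \eqref{eq:alg} and \eqref{eq:wreath},
\[
k\log|T|\le\log|Q|\ll 1+\log\log|T|+\log g(k).
\]
The right-hand side is $o(k\log|T|)$ as $|T|^k\to\infty$, so $|M|$ is bounded.

The centralisers in $G$ of all such factors $M$ thus have bounded index, and their intersection $G_1$ is normal of finite index. Intersecting the image of $G_1$ in a finite quotient with a chief series of that quotient gives a series with abelian factors.
\end{proof}

\subsection{Soluble linear groups with an element of large order}

We use Suprunenko's description of primitive soluble linear groups \cite{sup}, in the form recalled in \cite[Theorem 4.3]{em}.

\begin{thm}\label{thm:sup}
Let $U$ be a non-zero finite vector space over $\F_p$, and let $L$ be a maximal soluble primitive subgroup of $\GL(U)$. Then we can write $|U|=q^r$ with $q=p^l$, and find normal subgroups $A\le B$ of $L$, such that $A$ is cyclic of order $q-1$ and $L/B$ is cyclic of order dividing $l$. Moreover, for some divisor $s$ of $r$ with prime factorisation $s=\prod q_i^{k_i}$, the group $B/A$ is an extension of an abelian group of order $s^2$ by a subgroup of $\prod\Sp_{2k_i}(q_i)$.
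\end{thm}

Since $|\Sp_{2k_i}(q_i)|\le q_i^{4k_i^2}$ and $k_i\le\log_2r$, it follows that
\begin{equation}\label{eq:sup}
|B/A|\le r^{2+4\log_2r}\qquad\text{and}\qquad |L|\le q^2\,r^{2+4\log_2r}.
\end{equation}

\begin{prop}\label{prop:linear}
For every $\delta>0$ there is $\ell\in\N$ with the following property. Let $V$ be a finite vector space over a prime field, and let $H\le\GL(V)$ be soluble and irreducible with $\mu(H)\ge|V|^\delta$. Then $H$ has derived length at most $\ell$.
\end{prop}

\begin{proof}
Choose a decomposition $V=U_1\oplus\dots\oplus U_k$ into non-zero subspaces permuted by $H$, with $k\ge1$ as large as possible. The stabiliser of $U_1$ acts on $U_1$ irreducibly and primitively. Hence $H$ embeds in $L\wr S_k$, for a maximal soluble primitive subgroup $L$ of $\GL(U_1)$. In the notation of Theorem \ref{thm:sup} we have $|V|=q^{rk}$, so \eqref{eq:wreath} and \eqref{eq:sup} give
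\[
q^{\delta rk-2}\le g(k)\,r^{2+4\log_2r}.
\]
As $rk\to\infty$, the right-hand side is $e^{o(rk)}$, while the left-hand side is at least $2^{\delta rk-2}$. So $rk$ is bounded in terms of $\delta$. Thus $|B/A|$ is bounded, and since $A$ and $L/B$ are cyclic, the derived length of $L$ is bounded. The image of $H$ in $S_k$ has bounded order, so the derived length of $H$ is bounded too.
\end{proof}

\subsection{Groups with the u.q.\ property virtually have only nilpotent finite quotients}

A finite group is \emph{primitive} if it has a maximal subgroup with trivial core. Recall that if a primitive group $Q$ has an abelian minimal normal subgroup $V$, then $Q=V\rtimes H$, where $H$ acts faithfully and irreducibly on $V$.

\begin{lem}\label{lem:prim}
If $G$ has the u.q.\ property, then there are a finite-index normal subgroup $G_1$ of $G$ and $\ell\in\N$ such that $G_1^{(\ell)}$ has trivial image in every finite primitive quotient of $G$.
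\end{lem}

\begin{proof}
Let $G_1$ be the intersection of the subgroups given by Lemmas \ref{lem:alg} and \ref{lem:sol}. Put $m=[G:G_1]$, and let $C$ be as in \eqref{eq:alg}. Let $Q$ be a finite primitive quotient of $G$, and let $Q_1$ be the image of $G_1$. We must bound the derived length of the soluble group $Q_1$.

We may assume that $Q_1\ne1$, so that $Q_1$ contains an abelian minimal normal subgroup $V$ of $Q$. Write $Q=V\rtimes H$ and $Q_1=V\rtimes H_1$, where $H_1=H\cap Q_1$ is normal in $H$ of index at most $m$. We may also assume that $H_1\ne1$ and that $|V|>C^2$, since otherwise $Q_1$ is abelian or of bounded order. Then $[V,H_1]$ is a non-zero $H$-submodule of $V$, so it equals $V$. Hence $e(Q_1)=e(H_1)$, and \eqref{eq:alg} gives
\[
\mu(H_1)\ge e(Q_1)\ge(|V|/C)^{1/C}\ge|V|^{1/(2C)}.
\]

By Clifford's theorem, $V$ is a direct sum of at most $m$ irreducible $H_1$-submodules, which are translates of one another under $H$. The groups induced by $H_1$ on these summands are isomorphic, so each has the same derived length as $H_1$. The order of an element of $H_1$ is at most the product of its orders on the summands. So, for some summand $U$, the induced group has an element of order at least $|V|^{1/(2Cm)}\ge|U|^{1/(2Cm)}$. Proposition \ref{prop:linear} now bounds the derived length of $H_1$, and hence that of $Q_1$.
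\end{proof}

\begin{prop}\label{prop:pronilp}
If $G$ has the u.q.\ property, then $G$ has a finite-index normal subgroup $H$ such that every finite quotient of $H$ is nilpotent.
\end{prop}

\begin{proof}
Take $G_1$ and $\ell$ from Lemma \ref{lem:prim}. The group $G/G_1^{(\ell)}$ is virtually soluble and has the u.q.\ property, so it is virtually nilpotent by Theorem \ref{thm:soluble}(i). Hence there are a finite-index normal subgroup $H$ of $G$ and $c\in\N$ with $\gamma_c(H)\le G_1^{(\ell)}$.

Let $Q$ be a finite quotient of $G$, and let $\overline H$ be the image of $H$. The quotient of $Q$ by the core of any maximal subgroup is primitive. So $\gamma_c(\overline H)$ lies in every maximal subgroup of $Q$, and hence in the Frattini subgroup $\Phi(Q)$. By a theorem of Gasch\"utz \cite[5.2.15]{robinson}, a normal subgroup of $Q$ that is nilpotent modulo $\Phi(Q)$ is nilpotent. Thus $\overline H$ is nilpotent. Finally, every finite-index subgroup of $H$ contains a finite-index normal subgroup of $G$, so every finite quotient of $H$ is a quotient of some such $\overline H$.
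\end{proof}

\section{Residually finite groups: conclusion of the proof}\label{sec:conclusion}

Let $P$ be a finitely generated pro-$p$ group. Its \emph{dimension subgroups} $D_n(P)$ form a descending chain of open characteristic subgroups, and $x^{p^j}\in D_n(P)$ whenever $x\in P$ and $p^j\ge n$. We need the following form of Lazard's criterion.

\begin{thm}[{\cite[Theorems 11.4 and 7.19]{ddms}}]\label{thm:lazard}
If $D_n(P)=D_{n+1}(P)$ for some $n$, then $P$ has finite rank, and hence embeds in $\GL_d(\Z_p)$ for some $d$.
\end{thm}

\begin{lem}\label{lem:prop}
Suppose that $G$ has the u.q.\ property, and let $H$ be as in Proposition \ref{prop:pronilp}. For a prime $p$, let $R_p$ be the intersection of the normal subgroups of $p$-power index in $H$. Then $H/R_p$ is soluble.
\end{lem}

\begin{proof}
Let $P$ be the pro-$p$ completion of $H$, so that $H/R_p$ embeds in $P$. The preimage $E_n$ of $D_n(P)$ is characteristic in $H$, and hence normal in $G$. The group $H/E_n\cong P/D_n(P)$ has exponent less than $pn$, so $\mu(G/E_n)\le[G:H]\,pn$. By \eqref{eq:alg}, the order of $P/D_n(P)$ is bounded by a polynomial in $n$. If the dimension subgroups were all distinct, this order would be at least $p^{n-1}$. So Theorem \ref{thm:lazard} applies, and $H/R_p$ is a finitely generated linear group, of degree $d$ say.

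We finish with a classical argument, also used in \cite[Section 6.1]{guo}. By Mal'cev's theorem, the homomorphisms from $H/R_p$ to groups $\GL_d(\F_q)$ separate its elements. Their images are nilpotent, by the choice of $H$. By Zassenhaus' theorem, a soluble linear group of degree $d$ has derived length bounded in terms of $d$. (See \cite[Chapters 3 and 4]{wehrfritz} for both results.) Hence $H/R_p$ is soluble.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A virtually nilpotent group has polynomial growth, and $[G:K]\le|S^{\diam_S(G/K)}|$ for every finite-index subgroup $K$. So (iii) implies (ii). Trivially, (ii) implies (i).

Suppose that (i) holds, and let $H$ and $R_p$ be as in Lemma \ref{lem:prop}. Since $H$ is residually finite and its finite quotients are nilpotent, we have $\bigcap_pR_p=1$. We claim that the derived length of $H/R_p$ is bounded independently of $p$.

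The subgroup $R_2$ is normal in $G$, and $G/R_2$ is virtually soluble by Lemma \ref{lem:prop}. By Theorem \ref{thm:soluble}(i) it is virtually nilpotent, of Hirsch length $h$ say. A finitely generated torsion-free nilpotent group is residually a finite $2$-group \cite[5.2.21]{robinson}, so every torsion-free nilpotent quotient of $H$ is a quotient of $H/R_2$. Thus every nilpotent quotient of $H$ has Hirsch length at most $h$. It follows that $\gamma_c(H)/\gamma_{c+1}(H)$ is finite for some $c\le h+1$. If $p$ does not divide its order, then each finite $p$-group quotient $F$ of $H$ satisfies $\gamma_c(F)=\gamma_{c+1}(F)$, and so $\gamma_c(F)=1$. For these primes, $H/R_p$ is nilpotent of class less than $c$. Lemma \ref{lem:prop} covers the finitely many remaining primes, and the claim follows.

Since $H$ embeds in $\prod_pH/R_p$, it is soluble. So $G$ is virtually soluble, and Theorem \ref{thm:soluble}(i) gives (iii).

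The last assertion of the theorem now follows from \cite[Proposition 1.8]{gt} and Proposition \ref{prop:nilp}.
\end{proof}

\begin{rem}
The index of a nilpotent subgroup cannot be bounded in terms of $\alpha$, $\eps$ and $|S|$ under the u.q.\ hypothesis. For an odd prime $p$, generate $\Aff(\F_p)$ by $x\mapsto x+1$ and multiplication by a primitive root. Its proper quotients are the cyclic quotients of $\F_p^\times$, and so every quotient $Q$ has diameter at least $\frac13|Q|^{1/2}$. However, every nilpotent subgroup has index at least $p-1$.
\end{rem}

\section{Torsion groups that are nearly uniformly almost flat}\label{sec:torsion}

We now prove Theorem \ref{thm:nogap}. The aim is to construct a group in which every finite-index subgroup contains a term of the derived series, and in which the derived factors are elementary abelian for very rapidly growing primes. The method of imposing power relations, and the count of relators that keeps the group infinite, come from the work of Olshanskii and Osin \cite{oo}, Osin \cite{osin} and Schlage-Puchta \cite{sp}.

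Let $F$ be the free group on $a$ and $b$, let $S=\{1,a^{\pm1},b^{\pm1}\}$, and enumerate $F$ as $g_0,g_1,\dots$. For a group $H$, we write $H^p$ for the subgroup generated by all $p$th powers.

\begin{lem}\label{lem:construct}
Let $\eta:\N\to(0,1]$ tend to $0$. Then there are normal subgroups $F=H_0>H_1>\cdots$ of finite indices $m_i=[F:H_i]$, primes $7\le p_0<p_1<\cdots$, and finite sets $Y_i\subseteq H_i\setminus H_{i+1}$, such that for every $i$:
\begin{enumerate}[(i)]
\item $H_i/H_{i+1}$ is an elementary abelian $p_i$-group;
\item $Y_i$ generates $H_i$, and $y^{p_i}\in\bigcap_jH_j$ for all $y\in Y_i$;
\item if $j\le i$ and $g_j$ has order $t$ modulo $H_i$, then $g_j^t\in Y_i\cup H_{i+1}$;
\item $\eta(n)\le1/(4m_i+3)$ for all $n\ge p_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N_i$ denote the normal closure in $F$ of $\{y^{p_j}:j<i,\ y\in Y_j\}$. We proceed by induction, maintaining the conditions $N_i\le H_i$ and $|Y_j|\le2^{-j-1}p_j$. The first of these gives the second half of (ii). Suppose that $H_0,\dots,H_i$ have been chosen, along with $p_j$ and $Y_j$ for $j<i$.

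We first show that $H_i/N_i$ surjects onto $\Z$. Let $j<i$ and $y\in Y_j$. Since $y\notin H_i$ and $y^{p_j}\in H_i$, the subgroup $\langle y\rangle H_i$ has index $m_i/p_j$ in $F$. As $y$ commutes with $y^{p_j}$, the conjugates of $y^{p_j}$ in $F$ fall into at most $m_i/p_j$ conjugacy classes of $H_i$. Hence $N_i$ is the normal closure in $H_i$ of at most $m_i\sum_{j<i}|Y_j|/p_j\le m_i$ elements. But $H_i$ is free of rank $m_i+1$, so there is a surjection $\phi:H_i\to\Z$ that vanishes on $N_i$.

Choose $z\in H_i$ with $\phi(z)=1$. Take a finite generating set of $H_i$ containing $z$, and replace each generator $x$ by $xz^{1-\phi(x)}$. This gives a finite generating set $X_i$ on which $\phi$ is identically $1$. Let $Z_i$ consist of $X_i$ and the elements $g_j^t$ appearing in (iii). Choose a prime $p_i\ge7$, larger than the earlier ones, so large that (iv) holds and $p_i\ge2^{i+1}|Z_i|$. Put
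\[
H_{i+1}=H_i'\,H_i^{p_i}N_i,\qquad Y_i=Z_i\setminus H_{i+1}.
\]
Then $H_{i+1}$ is a finite-index normal subgroup of $F$ containing $N_{i+1}$, and (i) and (iii) hold. Since $\phi(H_{i+1})=p_i\Z$, we have $X_i\subseteq Y_i$. So $Y_i$ generates $H_i$, and $H_{i+1}\ne H_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogap}]
In the notation of Lemma \ref{lem:construct}, put $H_\infty=\bigcap_iH_i$ and $G=F/H_\infty$. This group is infinite and residually finite.

Suppose that some $g_j$ has infinite order in $G$. Its order $t_i$ modulo $H_i$ is then unbounded, so $t_{i+1}>t_i$ for some $i\ge j$. By (iii) we have $g_j^{t_i}\in Y_i$, and by (ii) we have $g_j^{t_ip_i}\in H_\infty$. This is a contradiction, so $G$ is a torsion group.

Now let $K$ be a subgroup of $F$ of finite index $n$ containing $H_\infty$, and put $\Delta=\diam_S(F/K)$. We must show that $\Delta\ge n^{\eta(n)}$, and we may assume that $n>1$. By (ii), each $y\in Y_i$ acts on $F/K$ as a permutation of order dividing $p_i$. This permutation is trivial when $p_i>n$, and then $H_i\le K$. We can therefore choose $i$ with $H_{i+1}\le K$ and $H_i\not\le K$. By (i),
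\[
n\ge[H_i:H_i\cap K]\ge p_i.
\]
In particular $n>|S|$, so $\Delta\ge2$.

Fix a Schreier transversal for $H_i$ in $F$, with its $m_i+1$ free generators of $H_i$. Every element of $S^\Delta$ is a product of at most $\Delta$ of these generators and their inverses, followed by an element of the transversal. The generators commute modulo $H_{i+1}$, so the image of $S^\Delta$ in $F/H_{i+1}$ has at most $m_i(2\Delta+1)^{m_i+1}$ elements. This image surjects onto $F/K$. Since $m_i\le\Delta^{m_i}$ and $2\Delta+1\le\Delta^3$, we obtain
\[
n\le m_i(2\Delta+1)^{m_i+1}\le\Delta^{4m_i+3}.
\]
As $n\ge p_i$, condition (iv) gives $\Delta\ge n^{1/(4m_i+3)}\ge n^{\eta(n)}$.
\end{proof}

\begin{rem}
Eberhard, Maini, Sabatini and Tracey \cite{emst} proved that a finite soluble group $Q$ of exponent $e$ has diameter $O(e(\log|Q|)^8)$. All finite quotients of the groups above are soluble. So the factor $e$ cannot be removed from their bound, even if one asks only for infinitely many quotients of a given infinite residually finite group.
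\end{rem}

\end{document}
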